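\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Ku}{\mathrm{Ku}}
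\newcommand{\Num}{\mathrm{Num}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tPi}{\widetilde{\Pi}}

\title[Enriques Cremona transformations]{Enriques Cremona transformations and cubic fourfolds without generality assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brooke and Marquand linked a very general cubic fourfold $X$ of discriminant $44$ to its Fourier--Mukai partner $Y$ by blowing up Enriques surfaces $S\subset X$ and $T\subset Y$. We determine exactly which pairs $S\subset X$ admit such a link. We prove that $T$ is always isomorphic to $S$, although in general not projectively equivalent to it, so $X$ and $Y$ have the same class in the Grothendieck ring. Finally, we extend the birational Fourier--Mukai partnership to every smooth cubic of discriminant $44$ outside four explicit divisors. Along these divisors the partner degenerates and $X$ is rational.
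\end{abstract}

\maketitle

\section{Introduction}

Birational maps between non-isomorphic complex cubic fourfolds are hard to find. The search has been guided by Huybrechts's conjecture that \textbf{Fourier--Mukai partners}, meaning cubics with equivalent Kuznetsov components $\Ku(X)\simeq\Ku(Y)$, are birational. Birational partners were constructed on the Hassett divisor $\calC_{20}$ in \cite{FL23}, and on loci of higher codimension in \cite{BFM,JMM26}. Counterexamples to the general conjecture have since been announced by Baji, as reported in \cite{KM26}.

This article concerns $\calC_{44}$. A \textbf{Fano model} is an Enriques surface $S\subset\bP^5$ embedded by a very ample divisor $A$ with $A^2=10$. A very general $X\in\calC_{44}$ contains one \cite{Nue17}. For such $X$, Brooke and Marquand \cite[Theorem 1.1]{BM26} found a non-isomorphic cubic $Y$ and a Fano model $T\subset Y$ with $\Bl_SX\cong\Bl_TY$. Their proof checks several open conditions by computer on one example, so it does not say which pairs $(S,X)$ have this property. It also leaves the surface $T$ unidentified.

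We settle both points. Call $S$ a \textbf{Reye model} if it lies on a quadric, and a \textbf{Cayley model} if its image under $|A+K_S|$ does. Both kinds exist, but only on nodal surfaces, that is, on surfaces containing a $(-2)$-curve \cite{Cos83,DM19}. Every Fano model contains twenty plane cubics, whose spans we call the \textbf{planes of $S$}. We write $A(X)=H^{2,2}(X)\cap H^4(X,\bZ)$.

\begin{theorem}\label{thm: main}
Let $S$ be any Fano model and $X$ any smooth cubic fourfold containing it. The following are equivalent:
\begin{enumerate}
\item $S$ is neither a Reye nor a Cayley model, and $X$ contains none of the planes of $S$;
\item $\Bl_SX$ is a Fano variety;
\item there are a cubic fourfold $Y$ with at worst ordinary double points, a Fano model $T\subset Y$, and an isomorphism $\Bl_SX\cong\Bl_TY$ not induced by an isomorphism $X\cong Y$.
\end{enumerate}
Suppose these conditions hold. Then $T\cong S$. If $Y$ is smooth, then $[X]=[Y]$ in $K_0(\mathrm{Var}_\bC)$; otherwise $X$ is rational. If $A(X)$ has rank $2$, then $Y$ is smooth and $Y\not\cong X$.
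\end{theorem}

As in \cite{BM26}, the link is the restriction of a Cremona transformation defined by the quintics singular along $S$. In Theorem \ref{thm: Cremona} we construct this transformation for every Fano model other than the Reye and Cayley models, without machine computation. The surface $T$ is the centre of the inverse transformation, and we can describe its embedding.

\begin{theorem}[Theorem \ref{thm: T}]
Let $S$ be neither a Reye nor a Cayley model. Then $T\cong S$. If $S$ is unnodal and $F\subset S$ is a plane cubic, then $T$ is the image of $S$ under $|5A-8F|$. For very general $S$, the surfaces $S$ and $T$ are not projectively equivalent.
\end{theorem}

Thus the involution $S\mapsto T$ on the moduli space of Fano-polarised Enriques surfaces is nontrivial, which answers the question in \cite[Remark 1.3]{BM26}. Moreover, the four statements shown to be equivalent in \cite[Corollary 5.7]{BM26} are all true.

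Next we drop the assumption that $X$ contains a Fano model. Let $\eta$ be the square of the hyperplane class. A smooth cubic $X$ lies in $\calC_{44}$ exactly when it has a \textbf{label}: a class $s\in A(X)$ with $s\cdot\eta=10$ and $s^2=48$. For $\rho\in H^4(X,\bZ)$, put
\[
d(\rho)=3\rho^2-(\rho\cdot\eta)^2,\qquad n(\rho)=\rho\cdot(3s-10\eta).
\]
We call $(X,s)$ \textbf{exceptional} if some $\rho\in A(X)$ has
\begin{equation}\label{eqn: list}
(d(\rho),n(\rho))\in\{(8,13),\ (8,17),\ (12,21),\ (14,19)\}.
\end{equation}
The passage from $X$ to $Y$ can be expressed through periods. This defines the \textbf{companion} of an arbitrary labelled cubic (Definition \ref{def: companion}).

\begin{theorem}\label{thm: all}
Let $(X,s)$ be any labelled smooth cubic fourfold.
\begin{enumerate}
\item If $(X,s)$ is not exceptional, it has a unique smooth companion $Y$. The cubics $X$ and $Y$ are birational, $[X]=[Y]$, and $\Ku(X)\simeq\Ku(Y)$.
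\item If $(X,s)$ is exceptional, it has no smooth companion, and $X$ is rational. Each of the four cases in \eqref{eqn: list} occurs along a divisor of $\calC_{44}$.
\item If $A(X)$ has rank $2$, then $(X,s)$ is not exceptional, and $Y$ is the unique Fourier--Mukai partner of $X$ not isomorphic to $X$.
\end{enumerate}
\end{theorem}

It was noted in \cite[Remark 3.21]{BM26} that birationality survives when both cubics specialise smoothly. Theorem \ref{thm: all} determines when they do. That remark also leaves open whether the Fourier--Mukai partnership specialises; here we rely on the derived Torelli theorem of Guo and Zhang \cite{GZ26}. We do not treat other discriminants, and when $A(X)$ has larger rank we make no claim about partners other than the companions.

\subsection*{Outline}
Section \ref{sec: Fano} studies the quartics and quintics singular along a Fano model, and its trisecant lines. Section \ref{sec: Cremona} constructs the Cremona transformation by Mori theory. Section \ref{sec: T} identifies $T$, using a family of plane quintic curves on $S$. Theorems \ref{thm: main} and \ref{thm: all} are proved in Section \ref{sec: cubics}.

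\section{Fano models and their trisecants}\label{sec: Fano}

We use the following standard facts about an Enriques surface $S$, for which see \cite{CD89}. Write $K=K_S$. For a nef divisor $P$ with $P^2>0$, let $\Phi(P)$ be the least $P$-degree of a nonzero effective divisor of square zero. Then $P$ has no higher cohomology, and it is basepoint-free if and only if $\Phi(P)\geq2$. If $P$ is ample, it is very ample if and only if $\Phi(P)\ge3$. The moving part of a linear system of positive dimension is numerically a sum of at least two effective isotropic classes, so
\begin{equation}\label{eqn: moving}
h^0(N)\geq2\quad\Longrightarrow\quad P\cdot N\geq2\Phi(P).
\end{equation}

Now let $S\subset\bP^5$ be a Fano model, with hyperplane class $A$ and ideal sheaf $\calI$. Then $\Phi(A)=3$, and there are exactly twenty effective divisors $F_{\pm1},\dots,F_{\pm10}$ of degree $3$ and square zero. They are plane cubics, spanning planes $\Pi_i$. The curves $F_i$ and $F_{-i}\sim F_i+K$ are the two disjoint half-fibres of an elliptic pencil, and $F_i\cdot F_j=1$ for $j\neq\pm i$. We have $h^0(F_i)=1$ and $h^1(F_i)=0$, and $\calO_{F_i}(-F_i)$ is acyclic.

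Suppose $S$ lies on no quadric. Since $h^0(2A)=21$, it is quadratically normal. Moreover $H^2(\calO_S)=0$ and $H^1(\calO_S(k))=0$ for all $k$. Hence $\calI$ is $3$-regular and $S$ is arithmetically Cohen--Macaulay, which gives a linear resolution
\begin{equation}\label{eqn: res}
0\to W^\vee\otimes\calO(-5)\to\calO(-4)^{\oplus15}\to\calO(-3)^{\oplus10}\to\calI\to0.
\end{equation}
Dualising identifies $W$ with $H^0(A+K)$. As $S$ is cut out by cubics, $\Pi_i\cap S=F_i$ as schemes.

\begin{proposition}\label{prop: quintics}
If $S$ is not a Reye model, then
\[
H^0(\calI^2(5))^\vee\cong H^0(A),\qquad
H^0(\calI^2(4))^\vee\cong\mathrm{Coker}\big(\Sym^2H^0(A+K)\to H^0(2A)\big).
\]
\end{proposition}
\begin{proof}
Let $\calF$ be the resolution \eqref{eqn: res}, placed in degrees $-2,-1,0$, and let $\calG=\Sym^2\calF$ be the symmetric summand of $\calF\otimes\calF$. For $0\le i\le4$, the term $\calG^{-i}$ is a sum of copies of $\calO(-6-i)$, and $\calG^{-4}=\Sym^2W^\vee\otimes\calO(-10)$.

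Since $S$ is smooth, $\calH^0(\calG)=\Sym^2\calI=\calI^2$. For $i\geq1$ we have $\mathcal{T}or_i(\calI,\calI)=\bigwedge^{i+2}N^\vee_{S/\bP^5}$. So the only other cohomology sheaf of $\calG$ is $\calH^{-1}(\calG)$, a summand of a line bundle on $S$. Take derived duals in the triangle $\calH^{-1}(\calG)[1]\to\calG\to\calI^2$. The dual of the first term is concentrated in degree $4$. The dual of the last lies in degrees at most $2$, because $\calO/\calI^2$ is Cohen--Macaulay. Since $\calH^4(\calG^\vee)=\Sym^2\calH^2(\calF^\vee)=\omega_S(6)^{\otimes2}$, we obtain a triangle
\[
R\calH om(\calI^2,\calO)\to\calG^\vee\to\omega_S(6)^{\otimes2}[-4],
\]
whose second map is the projection to the top cohomology sheaf. Twisting by $-6-k$ and using Serre duality gives an exact sequence
\[
\mathbb H^4(\calG^\vee(-6-k))\to H^0(\calO_S(6-k))\to H^0(\calI^2(k))^\vee\to\mathbb H^5(\calG^\vee(-6-k)).
\]
For $k=5$, all terms of $\calG^\vee(-11)$ are acyclic. For $k=4$, the only term of $\calG^\vee(-10)$ with cohomology is $\Sym^2W\otimes\calO$ in degree $4$, and the first map is multiplication of sections.
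\end{proof}

The multiplication map above is between spaces of dimension $21$. Also, a Reye model is in the singular locus of the square of a quadric. Therefore $S$ is neither a Reye nor a Cayley model if and only if
\begin{equation}\tag{$*$}\label{star}
H^0(\bP^5,\calI^2(4))=0.
\end{equation}

The next two lemmas follow the vector bundle method of Dolgachev and Reider \cite{DR91}; see also \cite{DM19}. We give proofs that allow $S$ to be nodal.

\begin{lemma}\label{lem: rank two}
Assume \eqref{star}. A rank two bundle $\calE$ on $S$ with $\det\calE=A+K$, $c_2(\calE)=3$ and $h^0(\calE)\geq4$ has a saturated subsheaf $\calO(A+K-\Gamma)$ with at least two sections. If $\Gamma$ is effective and nonzero, it is a line or one of the $F_i$.
\end{lemma}
\begin{proof}
Choose a four-dimensional $V\subset H^0(\calE)$. If the kernel of $\bigwedge^2V\to H^0(A+K)$ contains no nonzero decomposable vector, it has dimension at most one. The Pl\"ucker relation, which has rank six, then gives a nonzero quadratic relation on $H^0(A+K)$. This contradicts \eqref{star}. So two independent sections generate a subsheaf of rank one, and we take its saturation.

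By \eqref{eqn: moving}, $A\cdot\Gamma\leq4$. If $\Gamma$ is effective and nonzero, the Hodge index theorem gives $\Gamma^2\leq0$. Also $\Gamma\cdot(A-\Gamma)\leq c_2(\calE)=3$. Hence $(A\cdot\Gamma,\Gamma^2)$ is $(1,-2)$ or $(3,0)$.
\end{proof}

\begin{lemma}\label{lem: trisecants}
Assume \eqref{star}. Then $H^0(A-2F_i)=0$ for all $i$, and every line meeting $S$ in a scheme of length three lies in some $\Pi_i$.
\end{lemma}
\begin{proof}
We have $\chi(A-2F_i)=0$. If $A-2F_i$ is effective, then $H^1(A-2F_i)\neq0$, and Serre duality gives a nonsplit extension
\[
0\to\calO(F_i)\to\calE\to\calO(A+K-F_i)\to0.
\]
Lemma \ref{lem: rank two} applies to $\calE$. The resulting subsheaf maps nontrivially to the quotient, since $h^0(F_i)=1$. So $\Gamma-F_i$ is effective, which forces $\Gamma=F_i$ and splits the extension, a contradiction.

If $\xi=\ell\cap S$ has length three, every subscheme of length two spans $\ell$. Thus $\xi$ has the Cayley--Bacharach property for $|A|$, and there is a locally free extension
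\[
0\to\calO\to\calE\to\calI_\xi(A+K)\to0
\]
by \cite[Theorem 5.1.1]{HL10}. Now Lemma \ref{lem: rank two} gives an effective $\Gamma$ containing $\xi$. It is not a line, since $\ell\not\subset S$. So $\Gamma=F_i$ and $\ell\subset\Pi_i$ for some $i$.
\end{proof}

\section{The Cremona transformation}\label{sec: Cremona}

Let $\pi:\bP^-=\Bl_S\bP^5\to\bP^5$ have exceptional divisor $E$, and let $H$ be the pullback of the hyperplane class. Set
\[
M=3H-E,\qquad H'=5H-2E=2M-H,
\]
so that $-K_{\bP^-}=2M$. The following was proved for very general $S$ in \cite[Theorem 5.1]{BM26}.

\begin{theorem}\label{thm: Cremona}
Let $S$ be any Fano model satisfying \eqref{star}. The strict transforms $\tPi_i\subset\bP^-$ of its planes are disjoint and admit a standard flop $\bP^-\dashrightarrow\bP^+$. On $\bP^+$, the system $|H'|$ defines a morphism $\sigma:\bP^+\to\bP^5$. It is the blow-up of a Fano model $T$, with exceptional divisor $E'=12H-5E$. The surface $T$ satisfies \eqref{star}, and the same construction applied to $T$ gives the inverse transformation.
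\end{theorem}

For any Fano model we have $H^5=1$, $H^4E=H^3E^2=0$, $H^2E^3=10$, $HE^4=60$ and $E^5=222$ \cite[proof of Lemma 5.5]{BM26}. Hence
\begin{equation}\label{eqn: numbers}
(M^5,\ M^4H,\ M^3H^2,\ M^2H^3,\ MH^4,\ H^5)=(21,21,17,9,3,1).
\end{equation}
We assume \eqref{star} for the rest of this section.

\subsection{The flop}

\begin{lemma}\label{lem: flop}
The positive-dimensional fibres of the morphism $\bP^-\to\bP^9$ given by $|M|$ are exactly the twenty planes $\tPi_i$. Each has normal bundle $\calO(-1)^{\oplus3}$.
\end{lemma}
\begin{proof}
By \eqref{eqn: res}, $\bP^-=\mathrm{Proj}(\Sym\,\calI)$ is cut out in $\bP^5\times\bP^9$ by bilinear equations. So each fibre maps isomorphically onto a linear subspace of $\bP^5$. Since $\Pi_i\cap S=F_i$, the class $M$ is trivial on $\tPi_i\cong\Pi_i$.

Consider a line $\tilde\ell$ in a fibre, with image $\ell\subset\bP^5$. If $\ell\not\subset S$, then $E\cdot\tilde\ell=3$, and $\tilde\ell$ lies in some $\tPi_i$ by Lemma \ref{lem: trisecants}. Otherwise $\ell$ is one of the finitely many lines of $S$, and $\tilde\ell$ corresponds to a trivial quotient of $N^\vee_{S/\bP^5}(3)|_\ell$. This bundle is globally generated of rank three and degree three, so such $\tilde\ell$ form a family of dimension at most one. But every $\tilde\ell$ deforms in a family of dimension at least $\chi(N_{\tilde\ell/\bP^-})=2$. It is therefore a limit of lines of the first kind. This proves the first claim.

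Fix $\Pi=\Pi_i$ and $F=F_i$. Near a point of $F$, choose analytic coordinates $y_1,y_2,z_1,z_2,z_3$ with $\Pi=\{z=0\}$ and $S=\{z_1=f(y),\ z_2=z_3=0\}$, where $f$ is an equation of $F$ in $\Pi$. The conormal bundle $N^\vee$ of $\tPi$ is generated by $z_1$, $z_2/f$ and $z_3/f$. This gives an exact sequence
\[
0\to N^\vee(-3)\to N^\vee_{\Pi/\bP^5}=\calO_\Pi(-1)^{\oplus3}\to\calO_F(-F)\to0,
\]
so $N^\vee(-3)$ is acyclic. After twisting by $\calO(1)$, the map on cohomology becomes the restriction $H^*(S,A-F)\to H^*(F,A-F)$. It is bijective, since $A-2F$ is acyclic by Lemma \ref{lem: trisecants} and Riemann--Roch. Thus $N^\vee(-2)$ is acyclic too, and Beilinson's theorem shows that $N^\vee(-1)$ is trivial.
\end{proof}

By \cite[Proposition 1.3]{LLW10}, the standard flop $\bP^+$ of these planes exists as a smooth projective variety. We use the same letters for divisor classes on $\bP^-$ and $\bP^+$. On both, $|M|$ is basepoint-free and its general member misses the twenty planes. So intersection numbers involving $M$ are unchanged by the flop. The class $H'$ has degree $-1$ on each $\tPi_i$, so each plane lowers $H'^5$ by one. From \eqref{eqn: numbers} we find $H'^5=21$ on $\bP^-$, and on $\bP^+$
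\begin{equation}\label{eqn: numbers plus}
(M^5,\ M^4H',\ M^3H'^2,\ M^2H'^3,\ MH'^4,\ H'^5)=(21,21,17,9,3,1).
\end{equation}

By Proposition \ref{prop: quintics}, $h^0(H')=6$. Moreover, \emph{every member of $|H'|$ is a prime divisor}. Indeed, a reducible quintic form singular along $S$ would have a factor of degree at most $2$ vanishing on $S$, or a factor of degree at most $4$ singular along $S$. A quintic of multiplicity at least three along $S$ would have partial derivatives singular along $S$. All of these contradict \eqref{star}.

\subsection{The second contraction}
One extremal ray of $\bP^+$ is spanned by the lines in the flopped planes, on which $M$ has degree $0$ and $H'$ has degree $1$. The other ray $R$ has $M\cdot R>0$, so it is $K_{\bP^+}$-negative. Let $\sigma$ be its contraction, and put $e=(H\cdot R)/(M\cdot R)$.

For a smooth cubic $X\supset S$, write $p:Z=\Bl_SX\to X$, so that $Z\in|M|$ and $-K_Z=M$. Put $s=[S]$ and $\delta=3s-10\eta$. Since $s^2=48$ \cite[Lemma 3.5]{BM26}, we have $\delta\cdot\eta=0$ and $\delta\cdot s=44$. Modulo torsion, $p^*s=3HE-E^2$, and hence
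\begin{equation}\label{eqn: delta}
p^*\delta=-10H^2+9HM-3M^2.
\end{equation}
In this subsection $X$ is a general cubic through $S$. It is smooth by Bertini's theorem and because $N^\vee_{S/\bP^5}(3)$ is globally generated of rank three. The fourfold $Z$ misses the $\tPi_i$, so it is Fano by Lemma \ref{lem: flop}, and it embeds in $\bP^+$. The next lemma adapts the integrality argument of \cite[Lemma 3.12]{BM26}.

\begin{lemma}\label{lem: threefolds}
Suppose $H'\cdot R\leq0$. Let $Q$ be an irreducible threefold in a fibre of $\sigma$, and put $k=M^3\cdot Q>0$. Then
\[
e^2k\leq35\qquad\text{and}\qquad k(10e^2-9e+3)\in44\bZ.
\]
\end{lemma}
\begin{proof}
Every member of $|H'|$ through a given point of $Q$ contains $Q$. So $Q$ is a component of the intersection of two distinct prime divisors in $|H'|$. Let $w$ be the cycle $Q\cdot Z$. Since $H$ is nef on $Z$,
\[
e^2k=H^2\cdot w\leq MH^2H'^2=35.
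\]
The class of $w$ is restricted from $\bP^-$. The codimension two cycles on $\bP^-$ are generated by $H^2$, $E^2$ and the preimages of curves in $S$. Restricting to $Z$ and pushing forward to $X$ sends these to $\eta$, $-s$ and $0$. So $p_*w\cdot\delta\in44\bZ$. By \eqref{eqn: delta}, this number is $-k(10e^2-9e+3)$.
\end{proof}

\begin{lemma}\label{lem: nef}
The class $H'$ is nef on $\bP^+$.
\end{lemma}
\begin{proof}
Suppose $H'\cdot R<0$. The exceptional locus of $\sigma$ then lies in the base locus of $|H'|$, which has dimension at most three. Let $C$ be a rational curve of least anticanonical degree in $R$. The Ionescu--Wi\'sniewski inequality \cite[Theorem 1.1]{Wis91} says that a component $Q$ of a nontrivial fibre satisfies
\[
\dim\mathrm{Exc}(\sigma)+\dim Q\geq4+2M\cdot C.
\]
Hence $\dim Q=3$ and $M\cdot C=1$. In particular, $e=2-H'\cdot C$ is an integer, and $e\geq3$.

On the Fano fourfold $Z$, which has Picard rank two, $\sigma$ induces a small elementary contraction. By Kawamata's theorem \cite[Theorem 1.1]{Kaw89}, the exceptional locus of such a contraction is a disjoint union of planes with normal bundle $\calO(-1)^{\oplus2}$. By Bertini's theorem, the cycle $Q\cdot Z$ is one of these planes. Adjunction shows that $M=-K_Z$ has degree one on it, so $k=1$. Lemma \ref{lem: threefolds} leaves $e=3,4,5$, for which $10e^2-9e+3$ equals $66,127,208$. None is divisible by $44$, a contradiction.
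\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Cremona}]
By Lemma \ref{lem: nef} and the basepoint-free theorem, $H'$ is the pullback of an ample line bundle under a birational morphism onto a normal fivefold. This line bundle has degree one and six sections, so the fivefold is $\bP^5$ \cite[Theorem 1.1]{KO73}. As $\bP^+$ has Picard rank two, the morphism is $\sigma$, and $e=2$.

A threefold in a fibre would have $4k\leq35$ and $44\mid25k$, which is impossible. So all fibres have dimension at most two. By \cite[Theorem 4.1]{AW93}, a birational contraction of a smooth variety that is supported by $K+rL$ with $L$ ample, and has fibres of dimension at most $r$, is the blow-up of a smooth centre of codimension $r+1$. We apply this with $r=2$ and $L=M+H'$. Thus $\sigma$ blows up a smooth irreducible surface $T$. Comparing canonical classes gives $E'=3H'-M=12H-5E$.

The flop replaces twenty planes by twenty planes, so it preserves Hodge numbers. Hence $T$ has the Hodge numbers of $S$, and $K_T^2=0$ by Noether's formula. Let $A_T=\calO_T(1)$. Expanding $M=3H'-E'$ gives
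\[
M^3H'^2=27-A_T^2,\qquad M^4H'=81-6A_T^2+A_T\cdot K_T.
\]
By \eqref{eqn: numbers plus}, $A_T^2=10$ and $A_T\cdot K_T=0$. So $K_T$ is numerically trivial by the Hodge index theorem, and $T$ is an Enriques surface. The class $4H'-2E'=2E-4H$ is not effective, so no quartic is singular along $T$. In particular $T$ spans $\bP^5$, and it is a Fano model satisfying \eqref{star}.

Finally, the flopped planes are the fibres of positive dimension of $|3H'-E'|$, so they come from the planes of $T$. Since $5H'-2E'=H$, the construction is symmetric.
\end{proof}

\begin{remark}
Condition \eqref{star} cannot be dropped. For a Cayley model that is not a Reye model, Proposition \ref{prop: quintics} shows that the six quintics share a quartic factor, so they define a linear map. For a Reye model, multiplying the quadric by the cubics through $S$ gives at least ten independent quintics.
\end{remark}

\section{The second Enriques surface}\label{sec: T}

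\begin{theorem}\label{thm: T}
Let $S$ satisfy \eqref{star}, and let $T$ be as in Theorem \ref{thm: Cremona}.
\begin{enumerate}
\item The surfaces $S$ and $T$ are isomorphic.
\item If $S$ is unnodal and $F$ is any of the $F_i$, then $(T,A_T)\cong(S,5A-8F)$.
\item If $S$ is very general, no isomorphism $T\cong S$ identifies $A_T$ with $A$, even numerically.
\end{enumerate}
\end{theorem}

We show that $T$ parametrises plane quintics on $S$, and we attach to each of them its Lazarsfeld--Mukai bundle of rank three. Yoshioka's work on sheaves of odd rank \cite{Yos03} suggests that such bundles correspond to points of $S$. We construct the correspondence directly. The surface $S$ is assumed unnodal until we prove (1) in general.

\subsection{A family of plane quintics}
Let $t\in T$ lie on none of the plane cubics of $T$. The plane $P_t=\sigma^{-1}(t)$ misses the flopped locus, so we may regard it as lying in $\bP^-$. There $H|_{P_t}=\calO(2)$ and $E|_{P_t}=\calO(5)$. The map $\nu_t=\pi|_{P_t}$ is finite, and its image is not $S$, since $S$ is not unirational. So $C_t=E\cap P_t$ is a plane quintic. It contains no line, because $S$ contains no line or conic.

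\begin{lemma}\label{lem: Veronese}
For general $t$, the map $\nu_t$ is a Veronese embedding, and it identifies $C_t$ with a member of $|A+K|$. This member determines $t$.
\end{lemma}
\begin{proof}
Suppose that $\nu_t(P_t)$ always lies in a $\bP^3$. Each component $\Gamma$ of $\nu_t(C_t)$ then has $h^0(A-\Gamma)\geq2$, hence degree at most $4$ by \eqref{eqn: moving}. Again by \eqref{eqn: moving}, $S$ has only finitely many curves of degree at most $5$. So for some fixed $\Gamma$, the threefold $\pi^{-1}(\Gamma)$ meets the general $P_t$ in a curve. It therefore lies in $E'$ and dominates $T$. This is impossible, since it is a $\bP^2$-bundle over a curve and $T$ is not uniruled.

Suppose that $\nu_t(P_t)$ spans a hyperplane, cutting $S$ in a curve $\Gamma$. Then $\nu_t$ is a projection of the Veronese surface from a point off it, so it is an embedding away from at most one line. Hence $\calO_\Gamma\to\nu_{t*}\calO_{C_t}$ has cokernel of finite length. Both sheaves are pure, of degree $10$ and Euler characteristic $-5$, so $C_t\cong\Gamma$. Adjunction on $P_t$ and on $S$ now shows that $K|_\Gamma$ is trivial. But $H^0(K|_\Gamma)=0$, because $H^0(K)=H^1(K-A)=0$.

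So for general $t$, the curve $C_t\subset S$ spans $\bP^5$ and has degree $10$ and arithmetic genus $6$. Then $C_t^2=10$, and $C_t$ is numerically equivalent to $A$ by the Hodge index theorem. It is not a hyperplane section, so it lies in $|A+K|$. The quadrics containing $C_t$ cut out $\nu_t(P_t)$, which determines $t$.
\end{proof}

\subsection{From a plane quintic to a point}
Fix $F=F_i$ and $F'=F_{-i}$. The class $A-2F$ has square $-2$. Let $\tau(D)=D+(D\cdot(A-2F))(A-2F)$ be the reflection in it. Since $S$ is unnodal, $\tau$ preserves the ample cone and the function $\Phi$. Note that $\tau(A)=5A-8F$. Put
\[
G=A-F,\qquad G'=G+K,\qquad B=\tau(G)=2A-3F,\qquad J=G+B+K.
\]
Then $G^2=B^2=4$ and $J^2=18$. The net $|G|$ is basepoint-free, since $\Pi_i\cap S=F$. Hence $\Phi(G)=\Phi(B)\ge2$. So $|G'|$, $|B|$ and $|B+K|$ are basepoint-free nets, and $J$ is very ample. By \eqref{eqn: moving},
\begin{equation}\label{eqn: minimal}
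h^0(P-\Gamma)\leq1\quad\text{for }P\in\{G,G',B,B+K\}\text{ and any effective }\Gamma\neq0.
\end{equation}

Fix a general $t$. Write $C=C_t$, $U=H^0(P_t,\calO(1))$ and $L=\calO_{P_t}(1)|_C$, so that $L^2=A|_C=\omega_C$. Define a rank three bundle $\calV$ on $S$ by
\[
0\to\calV\to U\otimes\calO_S\to L\to0.
\]
It has $\det\calV=-A-K$ and $\chi(\calV)=3$.

The irreducible curve $F$ has odd degree, so it is not a component of $C$. Thus $\zeta=F\cap C$ is a local complete intersection of length three, and so is curvilinear. Under $H^0(A)=H^0(P_t,\calO(2))$, the subspace $H^0(G)$ is a net of conics cutting out $\zeta$ on $C$. If $\zeta$ lay on a line, this net would vanish on the whole intersection of that line with $C$. So $\zeta$ is not collinear, and $H^0(G)$ is the full net of conics through $\zeta$. The same statements hold for $\zeta'=F'\cap C$ and $G'$.

\begin{lemma}\label{lem: V}
We have $H^0(\calV^\vee)=U^\vee$. If $\calO(-N)\subset\calV$ and $A\cdot N<10$, then $h^0(N)\geq2$.
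\end{lemma}
\begin{proof}
Dualising gives $0\to U^\vee\otimes\calO_S\to\calV^\vee\to L(K)\to0$, and $L(K)=L(\zeta'-\zeta)$. Since $\zeta'$ is not collinear, $h^1(L(\zeta'))=h^0(L(-\zeta'))=0$. So $h^0(L(\zeta'))=3$, and all sections of $L(\zeta')$ come from $U$. No nonzero one vanishes on $\zeta$, which is not collinear and is disjoint from $\zeta'$. Thus $H^0(L(K))=0$.

If $h^0(N)\leq1$, the inclusion $\calO(-N)\to U\otimes\calO_S$ has the form $u\otimes a$, with $ua|_C=0$. As $C$ contains no line, $a$ vanishes on $C$. Hence $A\cdot N\geq10$.
\end{proof}

For $x\in S$, let $\calE_x$ be the kernel of the multiplication map
\[
\big(H^0(\calI_x(B+K))\otimes\calO(G)\big)\oplus\big(H^0(\calI_x(B))\otimes\calO(G')\big)\longrightarrow\calO(J).
\]

\begin{proposition}\label{prop: point}
There is an isomorphism $\theta:T\to S$ such that, for general $t$ and $x=\theta(t)$, this multiplication map has image $\calI_x(J)$ and kernel $\calE_x\cong\calV^\vee$.
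\end{proposition}
\begin{proof}
The conics through $\zeta$ define a quadratic Cremona transformation $c$ of $P_t$. Its graph is cut out by their two linear syzygies, which lie in $U\otimes H^0(G)$. These give a map $\alpha:\calO(-G)^{\oplus2}\to\calV$. Let $\phi_G:S\to\bP^2$ be the morphism of degree four defined by $|G|$. At a general $y\in S$, the image of $\alpha$ is the pencil of linear forms vanishing at $c^{-1}\phi_G(y)$. In the same way we obtain $c'$ and $\alpha':\calO(-G')^{\oplus2}\to\calV$.

We claim that $(\alpha,\alpha')$ has generic rank three. If not, then $c^{-1}\phi_G=c'^{-1}\phi_{G'}$, so a general fibre $\xi$ of $\phi_G$ lies on a member of $|G'|$. But the Koszul sequence
\[
0\to\calO(K-G)\to\calO(K)^{\oplus2}\to\calI_\xi(G')\to0
\]
shows that $H^0(\calI_\xi(G'))=0$.

The kernel of $(\alpha,\alpha')$ is therefore a line bundle. Comparing determinants, it is $\calO(\Gamma-J)$, where $\Gamma\geq0$ is the divisorial part of the cokernel. Its inclusion in $\calO(-G)^{\oplus2}\oplus\calO(-G')^{\oplus2}$ is given by a pair of sections of $B+K-\Gamma$ and a pair of sections of $B-\Gamma$.

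Suppose $\Gamma\neq0$. By \eqref{eqn: minimal}, both pairs are linearly dependent, so the kernel lies in a summand $\calO(-G)\oplus\calO(-G')$. The image of this summand has rank one; let $\calO(-N)\subset\calV$ be its saturation. Since $\alpha$ and $\alpha'$ are injective, $G-N$ and $G'-N$ are effective. They differ by $K$, so both are nonzero. Then $A\cdot N<7$, and $h^0(N)\leq1$ by \eqref{eqn: minimal}. This contradicts Lemma \ref{lem: V}.

So $\Gamma=0$, and the cokernel has finite length
\[
\chi(\calV)-4\chi(-G)+\chi(-J)=3-12+10=1.
\]
Let $x$ be its support. Dualising gives
\[
0\to\calV^\vee\to\calO(G)^{\oplus2}\oplus\calO(G')^{\oplus2}\to\calI_x(J)\to0.
\]
If either pair of sections were dependent, $\calV^\vee$ would contain $\calO(G)$ or $\calO(G')$. That subsheaf would contain all three sections of $\calV^\vee$, although they generate $\calV^\vee$ away from $C$. So the pairs are bases of $H^0(\calI_x(B+K))$ and $H^0(\calI_x(B))$, and $\calV^\vee\cong\calE_x$.

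The construction is algebraic in $t$, so it defines a rational map $\theta:t\mapsto x$. By Lemma \ref{lem: V}, $C_t$ is the degeneracy divisor of $H^0(\calE_x)\otimes\calO\to\calE_x$. Thus $\theta$ is generically injective by Lemma \ref{lem: Veronese}. It is then a birational map between minimal surfaces of Kodaira dimension zero, hence an isomorphism.
\end{proof}

\subsection{The polarisation and the nodal case}

\begin{proof}[Proof of Theorem \ref{thm: T}]
We begin with (2). For distinct $y,x\in S$, consider the map
\[
\big(H^0(\calI_y(G))\otimes H^0(\calI_x(B+K))\big)\oplus\big(H^0(\calI_y(G'))\otimes H^0(\calI_x(B))\big)\to H^0(\calI_y\calI_x(J)).
\]
These form a map of rank eight bundles on the complement of the diagonal in $S\times S$. The source has determinant $\calO(-4G)\boxtimes\calO(-4B)$ and the target has determinant $\calO(-J)\boxtimes\calO(-J)$. So the determinant of the map extends to a section $\Delta$ of
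\[
\calO(4G-J)\boxtimes\calO(4B-J)=\calO(A+K)\boxtimes\calO(5A-8F+K).
\]
For general $t$ and $x=\theta(t)$, the kernel consists of the sections of $\calE_x$ vanishing at $y$. Hence, for $y\neq x$, we have $\Delta(y,x)=0$ exactly when $y\in C_t$.

Since $T\cong S$ is unnodal, we may exchange the roles of $S$ and $T$ in Lemma \ref{lem: Veronese}. A general $y\in S$ gives a curve $C'_y\in|A_T+K_T|$. We have $t\in C'_y$ if and only if $y\in C_t$, since both say that $P_t$ meets $\pi^{-1}(y)$.

The general $C'_y$ is integral. Indeed, a non-integral member of $|A_T+K_T|$ contains one of finitely many curves of degree at most $5$, none of which is a line. So such members fill finitely many linear spaces of dimension at most two, whereas the $C'_y$ form a surface birational to $S$.

It follows that $\Delta(y,\cdot)$ is a nonzero section vanishing on $\theta(C'_y)$. So $5A-8F-\theta_*A_T$ is effective. It is the difference of two ample classes of square $10$, so it has degree zero with respect to their sum. It is therefore zero, which proves (2).

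For (1), place an arbitrary $S$ satisfying \eqref{star} in a family of Fano models $S_b$ over a smooth curve, with unnodal general member. After shrinking the curve, all $S_b$ satisfy \eqref{star}. The spaces $H^0(H')$, $H^0(M)$ and $H^0(E')$ have constant dimensions $6$, $10$ and $1$. So the spaces of cubics through the $T_b$,
\[
H^0(M)\cdot H^0(E')\subset H^0(3H')=\Sym^3H^0(H'),
\]
vary algebraically. They cut out the $T_b$, which have constant Hilbert polynomial and thus form a smooth projective family. After a finite base change, the two families have isomorphic generic fibres. Birationality specialises in smooth proper families \cite[Theorem 1]{KT19}, so $S$ and $T$ are birational, hence isomorphic.

For (3), recall that the automorphisms of a very general Enriques surface act trivially on $\Num(S)/2\Num(S)$ \cite{BP83}. An automorphism taking $\tau(A)$ to $A$ numerically would take $\tau(F)=3A-5F$ to the class of some $F_j$. Then $A+F\equiv F_j$ modulo $2$. Intersecting with a curve $F_l$ that meets both $F$ and $F_j$ once gives $4\equiv1$ modulo $2$, a contradiction.
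\end{proof}

\section{Cubics of discriminant $44$}\label{sec: cubics}

\subsection{Companions}
Let $(X,s)$ be a labelled cubic, and put $\Lambda_X=\langle\eta,s\rangle^\perp\subset H^4(X,\bZ)$. The lattice $H^4(X,\bZ)$ is unimodular and $\eta^\perp$ is even. So $d(\rho)$ is always even, and $\langle\eta,s\rangle$ is saturated. Also $d(\rho)\equiv-n(\rho)^2$ modulo $3$.

Orthogonal projection $\rho\mapsto\rho_0$ maps $H^4(X,\bZ)$ onto $\Lambda_X^\vee$. The rule $\bar n(\rho_0)=n(\rho)\bmod44$ induces an isomorphism $\bar n:\Lambda_X^\vee/\Lambda_X\to\bZ/44\bZ$, and
\begin{equation}\label{eqn: glue}
H^4(X,\bZ)/\bZ\eta=\{(n,\rho_0)\in\bZ\times\Lambda_X^\vee: n\equiv\bar n(\rho_0)\},\qquad d=\frac{n^2}{44}+3\rho_0^2.
\end{equation}

\begin{definition}\label{def: companion}
A labelled smooth cubic $Y$ is a \textbf{companion} of $(X,s)$ if there is a Hodge isometry $\Lambda_X\to\Lambda_Y$ that multiplies $\bar n$ by $23$.
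\end{definition}

A Hodge isometry preserving $\bar n$ extends to $H^4$, respecting $\eta$ and the labels. By the Torelli theorem \cite{Voi86}, it comes from an isomorphism of cubics. So a companion is unique if it exists.

\begin{lemma}\label{lem: rank 2}
If $A(X)$ has rank $2$ and $Y$ is a companion of $X$, then $Y\not\cong X$. Every Fourier--Mukai partner of $X$ is isomorphic to $X$ or to $Y$.
\end{lemma}
\begin{proof}
The label is unique, and $\Lambda_X$ is the transcendental lattice. Its rank is odd, so its only Hodge isometries are $\pm1$ \cite[Corollary 3.3.5]{Huy16}. As $23\not\equiv\pm1$ modulo $44$, we get $Y\not\cong X$. A Fourier--Mukai partner has Hodge isometric transcendental lattice \cite[Proposition 3.4]{Huy17}, so it is also labelled. The isometry multiplies $\bar n$ by a square root of $1$ modulo $44$, that is, by $\pm1$ or $\pm23$. After changing its sign if necessary, the Torelli theorem applies.
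\end{proof}

\subsection{Cubics containing a Fano model}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $Z=\Bl_SX$. By \eqref{eqn: numbers}, on $Z$ we have
\[
M^4=21,\qquad M^3(H-M)=0,\qquad M^2(H-M)^2=-4.
\]

$(2)\Rightarrow(1)$. A quartic singular along $S$ cannot contain $X$, since $X$ is smooth and $S$ spans $\bP^5$. It would therefore give a nonzero effective divisor of class $2(M-H)$ on $Z$, which has anticanonical degree zero. So \eqref{star} holds. If $\Pi_i\subset X$, then $-K_Z$ is trivial on $\tPi_i\subset Z$, which is also impossible.

$(1)\Rightarrow(3)$. As $M$ is trivial on $\tPi_i$ and $Z$ does not contain it, $Z$ is disjoint from it. So $Z$ embeds in $\bP^+$ as a member of $|3H'-E'|$. Thus $Z=\Bl_TY$ for a cubic $Y\supset T$; write $q:Z\to Y$. Since $H'\neq H$, the map $X\dashrightarrow Y$ is not an isomorphism.

Any singular point $t$ of $Y$ lies on $T$, and then $P_t=\sigma^{-1}(t)\subset Z$. Choose coordinates $y_1,y_2,z_1,z_2,z_3$ at $t$ with $T=\{z=0\}$. The quadratic part of the equation of $Y$ is $\sum b_i(y)z_i+c(z)$. A point $u\in P_t$ is singular on $Z$ exactly when $\sum u_ib_i=0$ and $c(u)=0$. As $Z$ is smooth, the first equation defines a single point, at which $c\neq0$. So the quadratic part is nondegenerate.

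$(3)\Rightarrow(2)$. Let $H''$ be the pullback of the hyperplane class of $Y$. Applying \eqref{eqn: numbers} to $T$ gives $M^3H''=21$ and $M^2H''^2=17$ on $Z$. As $Z$ has Picard rank two, $H''=M\pm(H-M)$. The case $H''=H$ is excluded by hypothesis, so $H''=H'$. Then $2M=H+H'$ is a sum of two non-proportional nef classes, and is ample.

This also shows that $Y$ and $T$ in (3) are the ones constructed above. So $T\cong S$ by Theorem \ref{thm: T}. If $Y$ is smooth, then $[X]+\bL[S]=[Z]=[Y]+\bL[T]$, where $\bL=[\mathbb A^1]$, and so $[X]=[Y]$. If $Y$ is singular at $t$, projection from $t$ shows that $X$ is rational. In that case \eqref{eqn: delta} gives $p_*[P_t]\cdot\delta=-25\notin44\bZ$, so $A(X)$ has rank at least three. The last assertion now follows from Lemma \ref{lem: rank 2} and the next lemma.
\end{proof}

\begin{lemma}\label{lem: companion}
If the cubic $Y$ in Theorem \ref{thm: main} is smooth, then $(Y,[T])$ is the companion of $(X,[S])$.
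\end{lemma}
\begin{proof}
Work modulo torsion. The lattices $p^*\Lambda_X$ and $q^*\Lambda_Y$ are the orthogonal complements in $H^4(Z,\bZ)$ of the images of $H^4(\bP^-,\bQ)$ and $H^4(\bP^+,\bQ)$. These images agree, because removing a subset of codimension three does not change $H^4$. This gives a Hodge isometry $\Lambda_X\to\Lambda_Y$. By \eqref{eqn: delta} and its analogue for $Y$,
\[
q^*\delta_Y=23\,p^*\delta_X+44(M^2-4HM+5H^2),
\]
as in \cite[Section 3.4]{BM26}. So the isometry multiplies $\bar n$ by $23$.
\end{proof}

\subsection{Arbitrary labelled cubics}
The lattice $\Lambda=\Lambda_X$, with the map $\bar n$, is independent of $X$ up to isomorphism \cite{Has00}. By Laza and Looijenga \cite{Laz10,Loo09}, a point of its period domain comes from a smooth cubic if and only if it has no Hodge class with $d\in\{2,6\}$. Thus labelled cubics form an open subset $\calM$ of an irreducible arithmetic quotient.

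The lattice $\Lambda$ has a hyperbolic plane as a summand \cite[Corollary 1.13.5]{Nik79}. Adding primitive vectors of this plane to vectors orthogonal to it, we see from \eqref{eqn: glue} that every pair $(d,n)$ with $d$ even and $d\equiv-n^2$ modulo $3$ is realised by a class whose projection is primitive in $\Lambda^\vee$.

Taking $(d,n)=(14,22)$ gives $\lambda\in\Lambda^\vee$ with $\lambda^2=1$ and $\bar n(\lambda)=22$. The reflection $r(v)=v-2(v\cdot\lambda)\lambda$ preserves $\Lambda$. For $v\in\Lambda^\vee$, the integer $2v\cdot\lambda$ has the parity of $\bar n(v)$, because the discriminant pairing is nondegenerate. So $r$ multiplies $\bar n$ by $23$. It induces an algebraic involution of the arithmetic quotient, and $(X,s)$ has a companion exactly when its image under $r$ lies in $\calM$.

\begin{proof}[Proof of Theorem \ref{thm: all}]
By \eqref{eqn: glue}, there is no companion exactly when some Hodge class $\rho_0\in\Lambda_X^\vee$ and some integer $n'\equiv23\bar n(\rho_0)$ satisfy
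\[
d':=\frac{n'^2}{44}+3\rho_0^2\in\{2,6\}.
\]
We may assume $n'\leq0$. If $n'$ is even, then $n'\equiv\bar n(\rho_0)$, which contradicts the smoothness of $X$. If $n'$ is odd, then $(n'+22,\rho_0)$ is a Hodge class on $X$ with $d=d'+n'+11$. The constraints $n'^2\leq44d'$ and $d'\equiv-n'^2$ modulo $3$ leave six cases:
\[
\begin{array}{c|cccccc}
(d',-n')&(2,1)&(2,5)&(2,7)&(6,3)&(6,9)&(6,15)\\\hline
(d,n)&(12,21)&(8,17)&(6,15)&(14,19)&(8,13)&(2,7)
\end{array}
\]
The third and sixth cannot occur on a smooth $X$. The computation is reversible, so a companion exists if and only if $(X,s)$ is not exceptional.

For (2), note that $d(a\rho+bs)=d(\rho)a^2+2n(\rho)ab+44b^2$. In the four cases of \eqref{eqn: list}, the classes $\rho-s$, $3\rho-s$, $\rho-s$ and $\rho$ have $d=26,14,14,14$. So $X\in\calC_{14}\cup\calC_{26}$, and all such cubics are rational \cite{RS19,KT19}. The four binary forms reduce to
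\[
8a^2+6ab+24b^2,\quad 8a^2+2ab+8b^2,\quad 8a^2+6ab+12b^2,\quad 14a^2+10ab+20b^2.
\]
None represents $2$ or $6$. Choose $\rho$ with $\rho_0$ primitive. A very general period orthogonal to $\rho_0$ has Hodge lattice $\langle\eta,s,\rho\rangle$, so it lies in $\calM$. This proves (2).

For (1), recall that a very general member of $\calC_{44}$ contains an unnodal Fano model \cite{Nue17}, \cite[Lemma 3.2]{BM26}. So over a dense open subset of $\calM$, the cubic and its companion are related as in Theorem \ref{thm: main}. Choose a curve in $\calM\cap r(\calM)$ through $(X,s)$ meeting this subset. After passing to a smooth cover of the curve, we obtain smooth projective families $\mathcal X$ and $\mathcal Y$ with fibres $X$ and $Y$ over a common point. Their very general fibres, and hence their geometric generic fibres, are birational and have the same class in the Grothendieck ring. Both properties specialise in smooth proper families, by \cite[Theorem 1]{KT19} and \cite[Section 3]{NS19}. So $X$ and $Y$ are birational and $[X]=[Y]$.

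Up to sign, $\Lambda_X$ and $\Lambda_Y$ are primitive sublattices of the Mukai lattices of $\Ku(X)$ and $\Ku(Y)$, which are even and unimodular of signature $(4,20)$ \cite{AT14}. They have signature $(2,19)$ and cyclic discriminant group, so any isometry between them extends \cite[Theorem 1.14.4]{Nik79}. The Mukai lattices are therefore Hodge isometric. For arbitrary smooth cubics, this implies $\Ku(X)\simeq\Ku(Y)$ by \cite[Theorem 1.1]{GZ26} and the remark following it.

Finally, if $A(X)$ has rank $2$, then $44$ divides $n(\rho)$ for all $\rho\in A(X)$. So $(X,s)$ is not exceptional, and (3) follows from (1) and Lemma \ref{lem: rank 2}.
\end{proof}

\begin{remark}
One cannot add $Y\not\cong X$ to Theorem \ref{thm: all}(1). The form attached to $(d,n)=(14,22)$ has minimum $12$, so the periods orthogonal to $\lambda$ give a divisor in $\calM$. It is fixed by $r$, and its members are their own companions.
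\end{remark}

\end{document}
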